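\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A Keller--Segel model with tensorial flux]{The critical mass\\ in a Keller--Segel model with tensorial flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical mass for the system
$u_t=\nabla\cdot(D\nabla u-uA\nabla v)$, $-\Delta v+\gamma v=u$
in the plane, with a matrix diffusivity $D(x)$ and an arbitrary matrix sensitivity $A(x)$.
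If $D=I$, $\gamma=0$, and $A$ is constant with positive trace and determinant, a solution is global exactly when its mass is at most
$4\pi(|A|^2+2\det A)/(\tr A\,\det A)$. For every other constant matrix, all solutions are global.
We also prove the quantization of collapses and, in the scale invariant case, find the masses of all self-similar and stationary solutions.
\end{abstract}

\maketitle

\section{Introduction and motivations}

In the parabolic-elliptic system
$$
u_t=\nabla\cdot(D\nabla u-uA\nabla v),\qquad -\Delta v+\gamma v=u,\qquad x\in\R^2,\ t>0,
$$
the function $u$ is the density of cells which diffuse and respond to a chemical of concentration $v$ that they produce. The diffusivity $D$ and the sensitivity $A$ are $2\times2$ matrices, so the cells need not move along $\nabla v$. Such tensorial fluxes were derived by Xue and Othmer \cite{XO} for bacteria swimming near a surface, and they are also natural in anisotropic media. Their analysis is difficult because the energy structure of the scalar model is lost, see e.g.~\cite{W15}.

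The case $D=A=I$, $\gamma=0$ is the classical Keller--Segel model. Its solutions are global if and only if their mass is at most $8\pi$, see \cite{BDP,BCM,Wei}. Espejo and Wu \cite{EW} noticed that a free energy survives when $A$ is a rotation by an angle $\alpha$, and they found the threshold $8\pi/\cos\alpha$ for $|\alpha|<\pi/2$. For general constant matrices, a local existence theory is given in \cite{W23}. Blowing up solutions were obtained by Cuentas and Espejo \cite{CE} in the plane when $\tr A>0$ and $\det A>0$, and by Cuentas, Espejo and Suzuki \cite{CES} in higher dimensions, while small solutions are global; see also \cite{Cu}. A blowup criterion for some scalar sensitivities depending on $x$ can be found in \cite{CE26}. As far as we know, two basic questions have remained open. What is the critical mass for a general matrix? Can blowup occur when $\tr A\le0$ or $\det A\le0$?

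We answer both questions, and we allow $D$ and $A$ to depend on $x$. The threshold is given by an explicit formula, and solutions are global up to and including this value, with no symmetry or moment assumption. Below the threshold they obey a bound which depends on the initial condition only through its mass. Above it, every singularity is a Dirac measure whose mass is an integer multiple of the local critical mass.

No energy functional enters the proofs. They rely on truncated moments and on the symmetrization of the interaction term, as in \cite{N01,SS,BBKL}, combined with the rescaling analysis of singularities developed for the classical model in \cite{S05,S15,CLW}. The main observation is that this analysis can be run with a single quadratic form adapted to $A$. Thus the second moment, which is the usual tool for proving blowup, also yields the matching global existence result.

\section{Main results}\label{sec:mr}

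We write $\nabla v=-K\ast u$ and study the Cauchy problem
\begin{align}
u_t&=\nabla\cdot\big(D(x)\nabla u+uA(x)(K\ast u)\big),&&x\in\R^2,\ t>0,\label{eq}\\
u(x,0)&=u_0(x),&&x\in\R^2,\label{ini}
\end{align}
where
\begin{equation}\label{data}
0\le u_0\in L^1(\R^2)\cap L^\infty(\R^2),\qquad M\equiv\int u_0\dd x>0 .
\end{equation}
Here $\gamma\ge0$, and $-K$ is the gradient of the fundamental solution of $-\Delta+\gamma$, that is,
$$
K(z)=g(\sqrt\gamma\,|z|)\frac{z}{2\pi|z|^2},\qquad g(r)=\int_0^\infty {\rm e}^{-s-r^2/(4s)}\dd s .
$$
Recall that $0\le g\le1$ and $1-g(r)\le Cr$. Throughout the paper, $D,A:\R^2\to\R^{2\times2}$ are smooth and bounded together with all their derivatives, $D$ is symmetric, and
\begin{equation}\label{coef}
\Lambda^{-1}I\le D(x)\le\Lambda I,\qquad |A(x)|\le\Lambda
\end{equation}
for some $\Lambda\ge1$, where $|\cdot|$ is the Hilbert--Schmidt norm. We put
$$
L\equiv\Lip D+\Lip A+\sqrt\gamma .
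$$
If $u$ solves \eqref{eq}, then the function
\begin{equation}\label{scal}
\lambda^2u(a+\lambda x,t_0+\lambda^2t)
\end{equation}
has the same mass and solves \eqref{eq} with the coefficients $D(a+\lambda x)$, $A(a+\lambda x)$, $\lambda^2\gamma$. This rescaling preserves $\Lambda$ and replaces $L$ by $\lambda L$. The equation is scale invariant when $L=0$.

\begin{rem}\label{rem:loc}
We use the standard local theory. Problem \eqref{eq}--\eqref{data} has a unique mild solution in $L^1\cap L^\infty$ on a maximal interval $[0,T)$. This solution is continuous with values in $L^1$, it is classical and positive for $t>0$, and its mass equals $M$. It depends continuously on $u_0$ in $L^1\cap L^\infty$. If $T<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$. These facts follow from the contraction principle, parabolic regularity and the maximum principle. The contraction argument uses the inequality
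\begin{equation}\label{Kinf}
\|K\ast f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}
\end{equation}
and the Gaussian bounds for the fundamental solution of $\partial_t-\nabla\cdot D\nabla$ and for its gradient \cite{Fr}. Compare \cite{W23} for constant coefficients.
\end{rem}

A matrix $A_0\in\R^{2\times2}$ is called \emph{positive stable} if both its eigenvalues have positive real parts or, equivalently, if $\tr A_0>0$ and $\det A_0>0$. In this case the Lyapunov equation
\begin{equation}\label{lyap}
A_0^{\sf T}Q+QA_0=I
\end{equation}
has the symmetric positive definite solution
\begin{equation}\label{Q}
Q=\frac{(\det A_0)I+\widetilde A_0^{\sf T}\widetilde A_0}{2\tr A_0\,\det A_0},
\qquad \widetilde A_0=(\tr A_0)I-A_0,
\end{equation}
as one checks using $\widetilde A_0A_0=(\det A_0)I$. For a symmetric positive definite matrix $D_0$ we define
\begin{equation}\label{Mc}
M_c(D_0,A_0)\equiv
\begin{cases}
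8\pi\tr(D_0Q)&\text{if $A_0$ is positive stable},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
Finally, we set
$$
M_c(x)\equiv M_c(D(x),A(x)),\qquad M_*\equiv\inf_{x\in\R^2}M_c(x).
$$

\begin{thm}[Critical mass]\label{thm:crit}
Let $u_0$ satisfy \eqref{data}, and let $u$ be the solution of problem \eqref{eq}--\eqref{ini}.
\begin{itemize}
\item[(i)] If $M\le M_*$, then $u$ is global in time.
\item[(ii)] If $M<M_*$, then
$$
\|u(t)\|_\infty\le C_*\Big(\frac1t+L^2\Big)\qquad\text{for all}\quad t>0,
$$
where $C_*$ depends only on $M$ and on the coefficients of the equation.
\item[(iii)] If $M>M_*$, let $a$ be any point with $M>M_c(a)$. Then, for all sufficiently small $\lambda>0$, the solution with the initial condition $\lambda^{-2}u_0((x-a)/\lambda)$ blows up in finite time.
\end{itemize}
\end{thm}

In the scale invariant case, the mass alone decides.

\begin{cor}\label{cor}
Let $D$ and $A$ be constant and let $\gamma=0$. The solution of problem \eqref{eq}--\eqref{data} is global if and only if $M\le M_c(D,A)$. If $M<M_c(D,A)$, then $\|u(t)\|_\infty\le C_*/t$ for all $t>0$. In particular, if $\tr A\le0$ or $\det A\le0$, all solutions are global and decay at this rate.
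\end{cor}

\begin{rem}
For $D=I$ and a positive stable $A$, formula \eqref{Mc} reads
$$
M_c=\frac{4\pi\,(|A|^2+2\det A)}{\tr A\,\det A}.
$$
This equals $8\pi$ for $A=I$ and $8\pi/\cos\alpha$ for a rotation, in agreement with \cite{Wei,EW}. It equals $4\pi(1/a_1+1/a_2)$ for $A={\rm diag}(a_1,a_2)$ with $a_1,a_2>0$, and $8\pi+2\pi s^2$ for $A=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. For $A={\rm diag}(a_1,a_2)$ with $a_2\le0$ there is no blowup, however large $a_1$ and $M$ are. For $A=I$ and a general $D$ we get $M_c=4\pi\tr D$. A constant anisotropy in the equation for $v$ is covered too, since a linear change of variables removes it.
\end{rem}

Part (i) of Theorem \ref{thm:crit} is a consequence of the following description of singularities. We call $a$ a blowup point if $u$ is unbounded in every neighbourhood of $a$ as $t\nearrow T$.

\begin{thm}[Quantization of collapses]\label{thm:quant}
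Suppose that the solution of problem \eqref{eq}--\eqref{data} has a finite maximal existence time $T$. Then the set $\Sigma$ of its blowup points is finite and nonempty, and $A(a)$ is positive stable for each $a\in\Sigma$. Moreover,
$$
u(t)\rightharpoonup f+\sum_{a\in\Sigma}k_aM_c(a)\,\delta_a\qquad\text{as}\quad t\nearrow T,
$$
where the $k_a$ are positive integers, $f\in L^1(\R^2)$ is continuous and strictly positive on $\R^2\setminus\Sigma$, and the limit has mass $M$. Finally, $(T-t)\|u(t)\|_\infty\to\infty$ as $t\nearrow T$.
\end{thm}

The number $M_c$ also governs the special solutions.

\begin{thm}[Self-similar and stationary solutions]\label{thm:ss}
Let $D$ and $A$ be constant, let $\gamma=0$, and let $M\in(0,\infty)$. Consider nonnegative profiles $U\in L^1\cap L^\infty$ of mass $M$.
\begin{itemize}
\item[(i)] Equation \eqref{eq} has a solution of the form $t^{-1}U(x/\sqrt t)$ if and only if $M<M_c(D,A)$.
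\item[(ii)] Equation \eqref{eq} has a stationary solution $U$ if and only if $M=M_c(D,A)$.
\end{itemize}
\end{thm}

Part (i) shows that the decay rate in Corollary \ref{cor} is optimal. The solutions in part (ii) replace the explicit steady states $8\lambda^2/(\lambda^2+|x|^2)^2$ of the classical model.

\begin{rem}
The weight used in \cite{CE,CES} is built from the polar decomposition of $A$. In the plane it is a multiple of $x\cdot Qx$. We therefore claim no novelty for the blowup half of Corollary \ref{cor} when $D=I$ and $u_0$ has a finite second moment. What is new there is that this sufficient condition for blowup is also necessary. For $D=A=I$, the quantization of collapses is due to Suzuki \cite{S05,S15}, and another proof was given by Chen, Li and Wang \cite{CLW}. The idea of reaching the endpoint mass through the nonvanishing of $f$ comes from \cite{OSS}.
\end{rem}

In Section \ref{sec:mom} we compute the evolution of truncated moments. Section \ref{sec:up} contains a pointwise bound near points which carry little mass. These two tools are combined in Section \ref{sec:conc} to identify the mass of any sequence of solutions concentrating at a point. The results stated above are deduced in Section \ref{sec:proof}.

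\subsection*{Notation.}
We write $B_r(a)$ for the open disc, $B_r=B_r(0)$, and
$$
P_r(a,t_0)=B_r(a)\times(t_0-r^2,t_0),\qquad P_r=P_r(0,0).
$$
Integrals without a domain are taken over $\R^2$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. The symbol $\rightharpoonup$ stands for the convergence of measures against continuous functions vanishing at infinity. On bounded sets of measures it is metrizable and sequentially precompact. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and we put $\chi_{a,R}(x)=\chi((x-a)/R)$. A \emph{solution on an interval} $J$ is a nonnegative classical solution of \eqref{eq} with constant mass which belongs to $C(J;L^1)\cap L^\infty_{\rm loc}(J;L^\infty)$. Unless stated otherwise, constants depend only on $\Lambda$ and on an upper bound $M$ for the mass.

\section{Truncated moments of solutions}\label{sec:mom}

We begin with the symmetrized weak formulation, cf.~\cite{SS}.

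\begin{lem}\label{lem:sym}
Let $u$ be a solution, let $\varphi\in C_c^\infty(\R^2)$, and put $X=A^{\sf T}\nabla\varphi$. Then
\begin{equation}\label{weak}
\begin{split}
\ddt\int\varphi u\dd x={}&\int u\,\nabla\cdot(D\nabla\varphi)\dd x\\
&-\frac12\iint\big(X(x)-X(y)\big)\cdot K(x-y)\,u(x,t)u(y,t)\dd x\dd y ,
\end{split}
\end{equation}
and
\begin{equation}\label{lip}
\Big|\ddt\int\varphi u\dd x\Big|\le C\big(\|\nabla^2\varphi\|_\infty+L\|\nabla\varphi\|_\infty\big).
\end{equation}
In particular, there is a constant $C_1$ such that
\begin{equation}\label{lipchi}
\Big|\ddt\int\chi_{a,R}\,u\dd x\Big|\le\frac{C_1}{R^2}\qquad\text{whenever}\quad LR\le1 .
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{weak} follows by integrating by parts and exchanging $x$ and $y$, because $K$ is odd. Both $\|\nabla\cdot(D\nabla\varphi)\|_\infty$ and $\Lip X$ are bounded by the right-hand side of \eqref{lip}. It remains to use $|K(z)|\le1/(2\pi|z|)$.
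\end{proof}

Let $u$ be a solution on $(t_1,t_0)$ with $t_0<\infty$. By \eqref{lip}, $u(t)$ converges as $t\nearrow t_0$ to a nonnegative measure of mass at most $M$. We denote this measure by $u(t_0)$, whether or not $u$ blows up at $t_0$. The integrated forms of \eqref{lip} and \eqref{lipchi} hold up to $t=t_0$.

Next, we attach a nonzero, nonnegative quadratic form $q(x)=x\cdot Qx$, with $Q$ symmetric, to every real matrix $A_0$. If $A_0$ is positive stable, we take $Q$ from \eqref{Q}. By \eqref{lyap},
\begin{equation}\label{q1}
Qz\cdot A_0z=\tfrac12|z|^2\qquad\text{for all}\quad z\in\R^2 .
\end{equation}
Otherwise, $A_0^{\sf T}\zeta=\beta\zeta$ for some $\zeta\in\mathbb C^2\setminus\{0\}$ and some $\beta$ with ${\rm Re}\,\beta\le0$. We then take $q(x)=|\zeta_1x_1+\zeta_2x_2|^2$, which satisfies
\begin{equation}\label{q2}
Qz\cdot A_0z=\tfrac12\nabla q(z)\cdot A_0z=({\rm Re}\,\beta)\,q(z)\le0\qquad\text{for all}\quad z\in\R^2 .
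\end{equation}
This second form may be degenerate, which will cause no difficulty.

Given $a\in\R^2$ and $R>0$, we define the truncated moment, the local mass and the tail of a solution by
\begin{equation}\label{ImE}
\begin{gathered}
\cI(t)=\int q(x-a)\chi_{a,R}(x)\,u(x,t)\dd x,\qquad
m(t)=\int\chi_{a,R}(x)\,u(x,t)\dd x,\\
\cE(t)=\int\big(1-\chi_{a,R/2}(x)\big)\frac{R}{|x-a|}\,u(x,t)\dd x .
\end{gathered}
\end{equation}
All three weights are nonnegative and continuous, and they vanish at infinity.

\begin{lem}\label{lem:vir}
Let $D_0,A_0$ be constant matrices satisfying \eqref{coef}, and let $q$ be the form attached to $A_0$. Assume that $LR\le1$, and put
$$
\delta=LR+|D(a)-D_0|+|A(a)-A_0| .
$$
There is a constant $C_0$, depending only on $\Lambda$, $M$ and $Q$, with the following property. If $A_0$ is positive stable, then
\begin{equation}\label{vir1}
\Big|\cI'(t)-\frac{m(t)}{4\pi}\big(M_c(D_0,A_0)-m(t)\big)\Big|\le C_0\big(\delta+\cE(t)\big).
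\end{equation}
If $A_0$ is not positive stable, then $\tr(D_0Q)>0$ and
\begin{equation}\label{vir2}
\cI'(t)\ge2\tr(D_0Q)\,m(t)-C_0\big(\delta+\cE(t)\big).
\end{equation}
\end{lem}

\begin{proof}
We may take $a=0$. In this proof, constants may also depend on $Q$. We use \eqref{weak} with $\varphi=q\chi_{0,R}$ and, as in \cite[Section 3]{BBKL}, treat $B_R\times B_R$ and its complement separately.

Let $x,y\in B_R$ and $z=x-y$. Since $\varphi=q$ in $B_R$, we have
$$
\nabla\cdot(D\nabla\varphi)(x)=2\tr(D_0Q)+O(\delta)
$$
and
$$
X(x)-X(y)=2A(x)^{\sf T}Qz+2\big(A(x)-A(y)\big)^{\sf T}Qy=2A_0^{\sf T}Qz+O(\delta|z|).
$$
Moreover, $g(\sqrt\gamma|z|)=1+O(\delta)$. Hence
$$
\frac12\big(X(x)-X(y)\big)\cdot K(z)=\frac{Qz\cdot A_0z}{2\pi|z|^2}+O(\delta).
$$

We turn to the remaining terms. Note that
\begin{equation}\label{tail}
\frac12\int_{B_{2R}\setminus B_R}u\dd y\le\int_{|y|\ge R}\frac{R}{|y|}\,u\dd y\le\cE(t).
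\end{equation}
The function $\nabla\cdot(D\nabla\varphi)$ is bounded by $C$ and supported in $B_{2R}$. So the contribution of $\{|x|\ge R\}$ to the first integral in \eqref{weak} is $O(\cE)$. For the double integral, we claim that
$$
\big|\big(X(x)-X(y)\big)\cdot K(x-y)\big|\le\frac{CR}{|y|}\qquad\text{for}\quad |y|\ge R,\ x\ne y .
$$
If $|y|\le4R$, this follows from $\Lip X\le C$. If $|y|>4R$, then $X(y)=0$, and the left-hand side vanishes unless $|x|\le2R$. For such $x$ we have $|X(x)|\le CR$ and $|x-y|\ge|y|/2$, which proves the claim. The integrand is symmetric in $x$ and $y$, so by \eqref{tail} the complement of $B_R\times B_R$ contributes $O(\cE)$. Altogether,
\begin{align*}
\cI'(t)={}&2\tr(D_0Q)\int_{B_R}u\dd x\\
&-\iint_{B_R\times B_R}\frac{Qz\cdot A_0z}{2\pi|z|^2}\,u(x,t)u(y,t)\dd x\dd y+O(\delta+\cE).
\end{align*}
By \eqref{tail}, $\int_{B_R}u\dd x=m+O(\cE)$. Now \eqref{q1} and \eqref{Mc} give \eqref{vir1}, while \eqref{q2} gives \eqref{vir2}. Finally, $\tr(D_0Q)>0$ because $D_0>0$, $Q\ge0$ and $Q\neq0$.
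\end{proof}

\section{Local upper estimates of solutions}\label{sec:up}

We need two classical facts about linear parabolic equations, see \cite{AS}. Let $w$ solve
$$
w_t=\nabla\cdot(D\nabla w+wb)\quad\text{in}\quad P_r(a,t_0),\qquad 0\le w\le N,\quad |b|\le N,
$$
with $D$ as in \eqref{coef}.
\begin{itemize}
\item[(H1)] \emph{H\"older estimate.} The function $w$ is H\"older continuous in $P_{r/2}(a,t_0)$, with exponent and norm controlled by $\Lambda$, $N$ and $r$ only. In particular, it extends continuously to $t=t_0$.
\item[(H2)] \emph{Harnack inequality.} For $(x,t)\in P_{r/2}(a,t_0)$,
$$
w(x,t)\le C(\Lambda,N,r,t_0-t)\,w(a,t_0).
$$
\end{itemize}
To control the drift $b=A(K\ast u)$ locally, we use the elementary bound
\begin{equation}\label{Kloc}
|(K\ast f)(x)|\le r\sup_{B_r(x)}|f|+\frac{\|f\|_1}{2\pi r},\qquad r>0 .
\end{equation}

The next lemma is an $\eps$-regularity statement of the kind known for the classical model \cite{SS,CLW}. We prove it by the familiar device of rescaling at the maximum of a weighted norm.

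\begin{lem}\label{lem:eps}
There exist $\eps_0>0$, $\theta\in(0,1)$ and $C>0$, depending only on $\Lambda$ and $M$, with the following property. Let $u$ be a solution on $(t_0-R^2,t_0)$ of mass at most $M$. If $LR\le1$ and $\int\chi_{a,R}\dd u(t_0)\le\eps_0$, then
$$
u\le CR^{-2}\quad\text{and}\quad|K\ast u|\le CR^{-1}\qquad\text{in}\quad P_{\theta R}(a,t_0).
$$
\end{lem}

\begin{proof}
By \eqref{scal}, we may assume that $R=1$, $a=0$ and $t_0=0$. The number $\eps_0$ will be fixed below. Define $r>0$ by $r^2=\min\{\eps_0/C_1,1/4\}$. Inequality \eqref{lipchi} gives
\begin{equation}\label{small}
\int_{B_1}u(x,t)\dd x\le2\eps_0\qquad\text{for}\quad -r^2\le t<0 .
\end{equation}
Put $d(x,t)=\min\{r-|x|,\sqrt{t+r^2}\}$ and fix $\tau\in(-r^2,0)$. Let $(x_1,t_1)$ be a maximum point of $d^2u$ on $\overline{B_r}\times[-r^2,\tau]$. We claim that the maximum is at most $16$.

Suppose not. Then $\ell\equiv u(x_1,t_1)^{-1/2}<d(x_1,t_1)/4$. The cylinder $P_{2\ell}(x_1,t_1)$ lies in $\overline{B_r}\times[-r^2,\tau]$, and $d\ge d(x_1,t_1)/2$ there. Hence the function
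$$
w(x,t)=\ell^2u(x_1+\ell x,t_1+\ell^2t)
$$
satisfies $w(0,0)=1$ and $w\le4$ in $P_2$. By \eqref{Kloc}, the drift in its equation is bounded by $\Lambda(4+M)$ in $P_1$. By (H1), there is $c=c(\Lambda,M)\in(0,1/2)$ such that $w(\cdot,0)\ge1/2$ in $B_c$. It follows that $\int_{B_1}u(x,t_1)\dd x\ge\pi c^2/2$. With the choice $\eps_0=\pi c^2/8$, this contradicts \eqref{small}.

Letting $\tau\nearrow0$, we obtain $u\le64/r^2$ in $P_{r/2}$. Then \eqref{Kloc} bounds $K\ast u$ in $P_{r/4}$, and we take $\theta=r/4$.
\end{proof}

\section{Concentrating sequences of solutions}\label{sec:conc}

The following theorem is the central step. It will give both the structure of singularities and the uniform bound below the critical mass.

\begin{thm}\label{thm:seq}
Let $u_n$ be solutions on $(-1,0)$, of masses at most $M$, of equations \eqref{eq} with coefficients $D_n,A_n,\gamma_n$ satisfying \eqref{coef} with the same $\Lambda$. Assume that
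$$
L_n\to0,\qquad D_n(0)\to D_0,\qquad A_n(0)\to A_0,\qquad u_n(0)\rightharpoonup m_0\delta_0,
$$
where $m_0>0$. Then $A_0$ is positive stable, and $m_0$ is an integer multiple of $M_c(D_0,A_0)$. More precisely, along a subsequence and for every $t\in(-1,0)$, $u_n(t)$ converges to a measure of mass $m_0$ which consists of finitely many atoms, each of mass $M_c(D_0,A_0)$.
\end{thm}

\begin{proof}
\emph{Step 1. The limit.}
By \eqref{lip}, for each $\varphi\in C_c^\infty(\R^2)$ the functions $t\mapsto\int\varphi\dd u_n(t)$ are uniformly Lipschitz on $(-1,0]$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $u_n(t)\rightharpoonup\mu_t$ for every $t\in(-1,0]$. The map $t\mapsto\mu_t$ is continuous for the same convergence, and $\mu_0=m_0\delta_0$. Since $L_n\to0$, inequality \eqref{lipchi} gives
$$
\Big|\int\chi_{0,R}\dd\mu_t-m_0\Big|\le\frac{C_1}{R^2}\qquad\text{for every}\quad R>0 .
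$$
Hence $\mu_t(\R^2)=m_0$ for all $t\in(-1,0]$.

\smallskip
\emph{Step 2. The limit has no diffuse part.}
The set $\Sigma_t=\{a:\mu_t(\{a\})\ge\eps_0\}$ has at most $M/\eps_0$ points. Let $t\in(-1,0]$ and $a\notin\Sigma_t$. Choose $R<\sqrt{1+t}$ such that $\int\chi_{a,R}\dd\mu_t<\eps_0$, and put $r=\theta R$. By Lemma \ref{lem:eps}, for large $n$ the solutions $u_n$ and their drifts are uniformly bounded in $P_r(a,t)$. By (H1), they are equicontinuous on the closure of $P_{r/2}(a,t)$. They converge uniformly there, because Step 1 identifies the limit. In particular, $\mu_t$ has a continuous density $\rho_t$ on $\R^2\setminus\Sigma_t$.

Suppose that $\rho_t(a)=0$. Passing to the limit in (H2), we find that
\begin{equation}\label{zero}
\mu_s\big(B_{r/2}(a)\big)=0\qquad\text{for}\quad t-r^2/4<s\le t,
\end{equation}
where the case $s=t$ follows by continuity. Thus the zero set of $\rho_t$ is both open and closed in the connected set $\R^2\setminus\Sigma_t$. So, for every $t$, either $\rho_t>0$ everywhere or $\rho_t\equiv0$.

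Let $Z=\{t\in(-1,0]:\rho_t\equiv0\}$. We have $0\in Z$. If $t\in Z$, then \eqref{zero} and the above alternative show that $Z$ contains a left neighbourhood of $t$. Furthermore, $t\in Z$ if and only if the support of $\mu_t$ has at most $M/\eps_0$ points. This property passes to limits, so $Z$ is closed in $(-1,0]$. Consequently, $Z=(-1,0]$.

\smallskip
\emph{Step 3. The mass of an atom.}
Here we adapt an argument from \cite[Section 5]{CLW}: a truncated moment centred at an atom has a minimum in time. Fix $t_0\in(-1,0)$. The set $\Sigma_{t_0}$ is nonempty by Steps 1 and 2. Let $a\in\Sigma_{t_0}$ and $\alpha=\mu_{t_0}(\{a\})$. Take $R$ so small that $B_{2R}(a)$ contains no other point of $\Sigma_{t_0}$. Define the continuous functions $\cI,m,\cE$ by \eqref{ImE}, with $\mu_t$ in place of $u(t)$ and with the form $q$ attached to $A_0$. Then
$$
\cI\ge0,\qquad\cI(t_0)=0,\qquad m(t_0)=\alpha,\qquad\lim_{R\to0}\cE(t_0)=0 .
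$$
In particular, the quotient $(\cI(t)-\cI(t_0))/(t-t_0)$ is nonpositive for $t<t_0$ and nonnegative for $t>t_0$.

For fixed $R$ and large $n$, Lemma \ref{lem:vir} applies to $u_n$, and the corresponding numbers $\delta_n$ tend to $0$. We integrate its conclusion between $t_0$ and $t$, and let $n\to\infty$ by dominated convergence. Then we divide by $t-t_0$ and let $t\to t_0$.

If $A_0$ is not positive stable, inequality \eqref{vir2} and the limit $t\nearrow t_0$ give
$$
0\ge2\tr(D_0Q)\,\alpha-C_0\cE(t_0).
$$
This is false for small $R$, since $C_0$ does not depend on $R$. Therefore $A_0$ is positive stable. Now \eqref{vir1}, used on both sides of $t_0$, gives
$$
\frac{\alpha}{4\pi}\,\big|M_c(D_0,A_0)-\alpha\big|\le C_0\cE(t_0).
$$
Letting $R\to0$, we obtain $\alpha=M_c(D_0,A_0)$. Since $m_0$ is the sum of the masses of the atoms of $\mu_{t_0}$, the theorem follows.
\end{proof}

\section{Proofs of main results}\label{sec:proof}

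We shall use the following consequence of dominated convergence. If $\nu$ is a finite measure and $\nu_{a,\lambda}(E)=\nu(a+\lambda E)$, then
\begin{equation}\label{zoom}
\nu_{a,\lambda}\rightharpoonup\nu(\{a\})\,\delta_0\qquad\text{as}\quad\lambda\searrow0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Let $\nu=u(T)$. By \eqref{lip},
$$
\Big|\int\chi_{0,R}\dd\nu-\int\chi_{0,R}\,u_0\dd x\Big|\le CT\big(R^{-2}+LR^{-1}\big),
$$
so $\nu(\R^2)=M$. Define the finite set $\Sigma=\{a:\nu(\{a\})\ge\eps_0\}$. Its points are clearly blowup points. If $a\notin\Sigma$, Lemma \ref{lem:eps} with a small $R$ shows that $u$ and its drift are bounded in some cylinder $P_r(a,T)$. Thus $\Sigma$ is exactly the set of blowup points. By (H1), $\nu$ has a continuous density $f$ outside $\Sigma$. By (H2) and the positivity of $u$, this density is strictly positive.

Suppose that $\Sigma$ is empty. Then $\sup_a\nu(B_{2R}(a))\le\eps_0$ for all small $R$. Indeed, otherwise there are $R_k\to0$ and $a_k$ with $\nu(B_{2R_k}(a_k))>\eps_0$. The sequence $(a_k)$ is bounded because $\nu$ is finite, and any of its limit points belongs to $\Sigma$. Hence Lemma \ref{lem:eps} applies at all points with the same $R$, and $\|u(t)\|_\infty$ stays bounded as $t\nearrow T$. This contradicts Remark \ref{rem:loc}.

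Now let $a\in\Sigma$, and let $t_n\nearrow T$ be an arbitrary sequence. Put
$$
\lambda_n=\sqrt{2(T-t_n)},\qquad u_n(x,t)=\lambda_n^2u(a+\lambda_nx,T+\lambda_n^2t).
$$
By \eqref{zoom}, Theorem \ref{thm:seq} applies with $D_0=D(a)$, $A_0=A(a)$ and $m_0=\nu(\{a\})$. So $A(a)$ is positive stable, and $\nu(\{a\})$ is a positive integer multiple of $M_c(a)$. Moreover, a subsequence of $u_n(-1/2)$ converges to a nonzero atomic measure. Therefore the numbers
$$
\|u_n(-1/2)\|_\infty=2(T-t_n)\|u(t_n)\|_\infty
$$
are unbounded. As the sequence $(t_n)$ is arbitrary, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{The case $M\le M_*$.}
If $T<\infty$, Theorem \ref{thm:quant} gives
$$
M=\int f\dd x+\sum_{a\in\Sigma}k_aM_c(a)>M_* ,
$$
which is a contradiction.

\smallskip
\emph{The case $M<M_*$.}
Suppose that the estimate in (ii) fails. Then there are global solutions $u_n$ of mass $M$, points $x_n$ and times $t_n>0$ such that
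$$
u_n(x_n,t_n)\ge n\big(t_n^{-1}+L^2\big).
$$
Put $R_n=(t_n^{-1}+L^2)^{-1/2}$ and $w_n(x,t)=R_n^2u_n(x_n+R_nx,t_n+R_n^2t)$. These are solutions on $(-1,0]$ of equations with $L_n=LR_n\le1$, and $w_n(0,0)\ge n$. After passing to a subsequence,
$$
w_n(0)\rightharpoonup\nu,\qquad D(x_n)\to D_0,\qquad A(x_n)\to A_0 .
$$
We have $\nu(\{0\})\ge\eps_0$. Otherwise Lemma \ref{lem:eps}, with a small fixed $R$, would bound $w_n(0,0)$.

By \eqref{zoom} and a diagonal argument, there are $\lambda_k\searrow0$ and $n_k\to\infty$ such that the solutions $\lambda_k^2w_{n_k}(\lambda_kx,\lambda_k^2t)$ converge at $t=0$ to $\nu(\{0\})\delta_0$. Theorem \ref{thm:seq} shows that $A_0$ is positive stable and that $\nu(\{0\})\ge M_c(D_0,A_0)$. Positive stable matrices form an open set, on which $M_c$ is continuous by \eqref{Q}. Hence
$$
M\ge\nu(\{0\})\ge M_c(D_0,A_0)=\lim_{n\to\infty}M_c(x_n)\ge M_* ,
$$
which is a contradiction.

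\smallskip
\emph{The case $M>M_c(a)$.}
Let $u$ now denote the solution starting from $\lambda^{-2}u_0((x-a)/\lambda)$. We use Lemma \ref{lem:vir} with $D_0=D(a)$, $A_0=A(a)$ and $LR\le1$. Put
$$
\kappa=\frac{M(M-M_c(a))}{4\pi}>0,\qquad\omega(t)=\int(1-\chi_{a,R/2})\,u(x,t)\dd x .
$$
Then $0\le M-m\le\omega$ and $\cE\le2\omega$. By \eqref{lipchi}, $\omega(t)\le\omega(0)+4C_1t/R^2$. Thus \eqref{vir1} yields
$$
\cI'(t)\le-\kappa+C'\big(LR+\omega(0)+t/R^2\big),
$$
with $C'$ independent of $R$ and $\lambda$. Fix $R,h>0$ such that $LR\le1$ and $C'(LR+h)\le\kappa/4$. Both $\omega(0)$ and $\cI(0)$ tend to $0$ as $\lambda\to0$. So, for small $\lambda$, we have $C'\omega(0)\le\kappa/4$ and $\cI(0)<\kappa hR^2/2$. If $T>hR^2$, then $\cI'\le-\kappa/2$ on $(0,hR^2)$ and $\cI(hR^2)<0$, which is impossible. Hence $T\le hR^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $L=0$ and $M_*=M_c(D,A)$. By \eqref{scal}, the solution starting from $u_0$ blows up if and only if the one starting from $\lambda^{-2}u_0(x/\lambda)$ does. All the assertions now follow from Theorem \ref{thm:crit}.
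\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
We write $M_c=M_c(D,A)$, and we use Lemma \ref{lem:vir} with $a=0$ and $\delta=0$. Every $R>0$ is admissible, and for each $t$ we have $m(t)\to M$ and $\cE(t)\to0$ as $R\to\infty$.

\smallskip
\emph{The conditions are necessary.}
For a stationary solution, $\cI'=0$. In the limit $R\to\infty$, inequality \eqref{vir2} shows that $A$ must be positive stable, and then \eqref{vir1} gives $M=M_c$.

For a self-similar solution there is nothing to prove unless $A$ is positive stable. In that case we integrate \eqref{vir1} over $(0,1)$, note that $\cI(t)\to0$ as $t\searrow0$, and let $R\to\infty$. This gives
\begin{equation}\label{ssmom}
\int q(x)U(x)\dd x=\frac{M(M_c-M)}{4\pi}.
\end{equation}
Since $q$ is positive definite, $M<M_c$.

\smallskip
\emph{Existence of self-similar solutions.}
Let $M<M_c$. We look for a fixed point of the rescaled flow, as is done in \cite{EMR} for coagulation equations. Apply \eqref{lip} to $|x|^2\chi_{0,R}$ and let $R\to\infty$. We find a constant $C_2>0$ such that all solutions of mass $M$ satisfy
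\begin{equation}\label{m2}
\int|x|^2u(x,t)\dd x\le\int|x|^2u_0\dd x+C_2t .
\end{equation}
The set
$$
Y=\Big\{f\in L^1\cap L^\infty:\ f\ge0,\ \int f\dd x=M,\ \int|x|^2f\dd x\le C_2\Big\}
$$
is nonempty, closed and convex in $L^1\cap L^\infty$. For $u_0\in Y$ and $\tau\ge0$, put
$$
(S_\tau u_0)(x)={\rm e}^\tau u({\rm e}^{\tau/2}x,{\rm e}^\tau-1),
$$
where $u$ is the global solution starting from $u_0$. By \eqref{m2}, scale invariance and Remark \ref{rem:loc}, $(S_\tau)$ is a semigroup of continuous maps of $Y$ into itself.

Let $\tau>0$. By Corollary \ref{cor}, \eqref{Kinf} and (H1), the functions in $S_\tau Y$ are uniformly bounded and uniformly H\"older continuous on $\R^2$. Their second moments are bounded, so their tails are uniformly small both in $L^1$ and in $L^\infty$. Thus $S_\tau Y$ is precompact in $L^1\cap L^\infty$.

The Schauder theorem provides a fixed point $f_n\in Y$ of $S_{2^{-n}}$ for each $n$. Since $f_n=S_1f_n\in S_1Y$, a subsequence converges to some $U\in Y$. Then $S_\tau U=U$ for all dyadic $\tau>0$, and hence for all $\tau>0$ by continuity in time. The solution starting from $U$ is therefore $(1+t)^{-1}U(x/\sqrt{1+t})$. By scale invariance, $t^{-1}U(x/\sqrt t)$ solves \eqref{eq} for all $t>0$.

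\smallskip
\emph{Existence of stationary solutions.}
Let $M_c<\infty$. Take masses $M_n\nearrow M_c$ and corresponding self-similar solutions $u_n$ with profiles $U_n$. They satisfy
$$
\nabla\cdot\Big(D\nabla U_n+U_nA(K\ast U_n)+\frac x2\,U_n\Big)=0 .
$$
By \eqref{ssmom}, $\int|x|^2U_n\dd x\to0$, so $\ell_n\equiv\|U_n\|_\infty^{-1/2}\to0$. The function $U_n$ is continuous and vanishes at infinity. Let $x_n$ be its maximum point, and put $W_n(x)=\ell_n^2U_n(x_n+\ell_nx)$. Then $0\le W_n\le W_n(0)=1$.

For large $n$, the solutions $\ell_n^2u_n(x_n+\ell_nx,1+\ell_n^2t)$ are bounded by $2$ for $-1<t\le0$, and they equal $W_n$ at $t=0$. By \eqref{Kinf} and (H1), the functions $W_n$ are uniformly H\"older continuous on $\R^2$. In particular, the mass of $U_n$ in $B_{\ell_n}(x_n)$ is bounded away from zero, which forces $x_n\to0$.

Along a subsequence, $W_n\to W$ locally uniformly, where $0\le W\le W(0)=1$ and $\|W\|_1\le M_c$. By \eqref{Kloc} with large $r$, also $K\ast W_n\to K\ast W$ locally uniformly. We may thus pass to the limit, in the sense of distributions, in
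$$
\nabla\cdot\Big(D\nabla W_n+W_nA(K\ast W_n)+\frac{\ell_n}{2}(x_n+\ell_nx)W_n\Big)=0 .
$$
Hence $W$ is a nonzero stationary solution in $L^1\cap L^\infty$, and it is smooth by elliptic regularity. By the first part of the proof, its mass equals $M_c$.
\end{proof}

\end{document}
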